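\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\MV}{MV}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\we}[1]{{\bigwedge}^{\!#1}}

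\begin{document}

\title{The last linear Betti number of a toric surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castryck, Cools, Demeyer and Lemmens conjectured where the linear strand of the graded Betti table of a toric surface ends. We determine both the position and the value of its last non-zero entry for every smooth projectively embedded toric surface, and for two large classes of singular ones. Outside some explicit families, the value is the position multiplied by the number of lattice width directions, counted with multiplicity. For the Veronese surface $\nu_d(\PP^2)$ it is $d^3(d^2-1)/8$, which confirms another conjecture of the same authors. The main tool is an effective formula for the last linear Betti number of a curve in terms of its scheme of gonality pencils.
\end{abstract}

\tableofcontents

\section{Introduction}

We work over a field $k$ of characteristic $0$, which we may take to be algebraically closed. Let $\Delta\subseteq\RR^2$ be a two-dimensional lattice polygon with $N_\Delta$ lattice points, of which $m_\Delta$ lie on the boundary. The convex hull of the remaining ones is denoted by $\Delta^{(1)}$. The space $V_\Delta$ of Laurent polynomials supported on $\Delta$ defines a toric surface $X_\Delta\subseteq\PP^{N_\Delta-1}$. We study the linear strand of its graded Betti table, that is, the numbers
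\[ b_\ell=\dim K_{\ell,1}(X_\Delta,\cO(1)). \]
The lattice width $\lw(\Delta)$ is the least width of $\Delta$ along a primitive integral linear form. A form attaining it, taken up to sign, is a \emph{lattice width direction}, and $n(\Delta)$ denotes the number of these. We write $\cong$ for unimodular equivalence, and put $\Sigma=\conv\{(0,0),(1,0),(0,1)\}$ and $\Upsilon=\conv\{(-1,-1),(1,0),(0,1)\}$.

Castryck, Cools, Demeyer and Lemmens \cite[Conj.\,1.6]{CCDL} predict that, apart from an explicit list of polygons, the last non-zero $b_\ell$ occurs at $\ell=N_\Delta-\lw(\Delta)-2$. Their main theorem \cite[Thm.\,1.8]{CCDL} shows that the strand is at least as long as predicted, and that the prediction is exact if $N_\Delta\le32$ or $\lw(\Delta)\le6$. They also reduce the case of interior polygons to Green's conjecture for curves on toric surfaces, which was recently proved by Geiger and Kretschmer \cite{GK}. For polygons with many boundary points, the vanishing can be derived from the effective gonality theorem of Niu and Park \cite{NP}; see also Basu \cite{Basu}.

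These results concern the position of the last entry. Its \emph{value} is given in \cite[\S3.3]{CCDL} for $\lw(\Delta)\le2$, and is conjectured in \cite[Conj.\,1.11]{CCDL} for the polygons $d\Sigma$. Our goal is to compute this value for arbitrary lattice width.

\begin{definition}
Let $w=\lw(\Delta)\geq 3$. Given a lattice width direction, choose coordinates in which it is the second coordinate and $\Delta\subseteq\RR\times[0,w]$. We call $\Delta\cap(\RR\times\{i\})$ \emph{row $i$}. The polygon $\Delta$ is
\begin{itemize}
\item \emph{wide} if, for every lattice width direction, each of the rows $1,\dots,w-1$ contains at least two interior lattice points of $\Delta$;
\item \emph{blunt} if, for every lattice width direction, rows $0$ and $w$ are edges and rows $1$ and $w-1$ have length at least $3$;
\item \emph{special} if $\Delta^{(1)}$ is equivalent to $d\Sigma$ for some $d\ge0$, to $\Upsilon$, to $2\Upsilon$, or to one of
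\begin{gather*}
\conv\{(\pm1,0),(0,\pm1)\},\qquad \conv\{(\pm1,-1),(0,1)\},\\
\conv\{(-1,0),(0,-1),(1,-1),(0,1)\}.
\end{gather*}
\end{itemize}
\end{definition}

Blunt polygons are wide, and wide polygons are not special (Lemma~\ref{pencils}). If $\Delta$ is not special, then a general hyperplane section $C$ of $X_\Delta$ has exactly one pencil of degree $w$ for each lattice width direction. We let $\mu(\Delta)$ be the length of the Brill--Noether scheme $W^1_w(C)$. Thus $\mu(\Delta)$ counts the lattice width directions with multiplicity.

\begin{theorem}\label{main}
Let $\Delta$ be a non-special lattice polygon with $w=\lw(\Delta)\ge3$, and let $p=N_\Delta-w-2$. Assume that
\begin{itemize}
\item[(i)] $m_\Delta\ge\max\{w+3,7\}$, or
\item[(ii)] $\Delta$ is blunt and $w\ge6$.
\end{itemize}
Then $b_\ell=0$ for all $\ell>p$, and
\[ b_p=\mu(\Delta)\cdot p. \]
One has $\mu(\Delta)\ge n(\Delta)$, with equality if and only if $\Delta$ is wide.
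\end{theorem}

For the infinite family of special polygons the answer is different.

\begin{theorem}\label{planar}
Suppose that $\Delta^{(1)}\cong(d-3)\Sigma$ with $d\ge4$, and that $m_\Delta\ge d+3$. Let $p=N_\Delta-d-1$. Then $b_\ell=0$ for all $\ell>p$, and
\[ b_p=p\left(\frac{d(p-d)}2+3d-m_\Delta\right). \]
\end{theorem}

Together these theorems settle the smooth case.

\begin{corollary}\label{smooth}
Suppose that $X_\Delta$ is smooth and that $w=\lw(\Delta)\ge3$. The last non-zero entry $b_p$ of the linear strand is as follows.
\begin{itemize}
\item If $\Delta$ is obtained from $d\Sigma$ by pruning off $s\in\{0,1,2,3\}$ of its vertices, then
\[ p=\binom{d+1}2-s\qquad\text{and}\qquad b_p=p\left(\frac{d(p-d)}2+s\right). \]
\item In all other cases $p=N_\Delta-w-2$ and $b_p=n(\Delta)\cdot p$.
\end{itemize}
In particular, the linear strand of $\nu_d(\PP^2)$ ends with $b_{d(d+1)/2}=d^3(d^2-1)/8$ for all $d\ge2$.
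\end{corollary}

The last statement is the first half of \cite[Conj.\,1.11]{CCDL}. It was known there for $d\le5$, and had been checked modulo $40\,009$ for $d=6,7$. The second half, on the quadratic strand, was proved by Lemmens \cite{Lemmens}.

\begin{remark}
The multiplicities are needed. For $d\ge4$ the triangle $\conv\{(0,0),(2d,0),(0,d)\}$ satisfies (i) and has one lattice width direction, but it is not wide. So its linear strand ends with an entry that is at least twice the contribution of the ambient scroll.
\end{remark}

\begin{remark}
We do not obtain a formula for all polygons. What remains are singular polygons that satisfy neither (i) nor (ii), special polygons with $\Delta^{(1)}\cong(d-3)\Sigma$ and few boundary points, and finitely many other special polygons. Also, if $\Delta$ is not wide, then we describe $\mu(\Delta)$ as a length and not by a closed combinatorial expression.
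\end{remark}

The proofs rest on the following statement about curves.

\begin{theorem}\label{curves}
Let $C$ be a smooth projective curve of genus $g$ and gonality at least $j\ge2$. Assume that $g\ge j+2$ and that $W^1_j(C)$ is finite, possibly empty. If $\deg L\ge2g+j+1$ and $p=h^0(L)-1-j$, then
\[ \dim K_{p,1}(C,L)=p\cdot\operatorname{length}W^1_j(C). \]
\end{theorem}

For empty $W^1_j(C)$ this is contained in \cite{NP}. The approach through symmetric products is due to Voisin and to Ein and Lazarsfeld \cite{EL}, who treat $\deg L\gg0$. Formulas of this kind are analogues of Schreyer's conjecture, as suggested by Farkas and Kemeny \cite{FK}. Kemeny \cite{Kemeny} computed the last linear Betti number for general curves of given gonality, and Lee, Li and Park \cite{LLP} computed Betti tables of general curves of large degree. Theorem~\ref{curves} needs neither generality nor reducedness.

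In Section~\ref{sec:curves} we extend the argument of Niu and Park from kernel bundles to complexes, and deduce Theorem~\ref{curves} and a variant for plane curves. Section~\ref{sec:long} applies this to a hyperplane section of $X_\Delta$. If $m_\Delta$ is small, then the degree of that section is too low. For blunt polygons we get around this in Section~\ref{sec:blunt}, by restricting syzygies to a family of curves spanning subspaces of codimension two. Section~\ref{sec:smooth} treats smooth polygons.

\section{Koszul cohomology of curves}\label{sec:curves}

In this section $C$ is a smooth projective curve of genus $g$ with canonical divisor $K$, and $V=H^0(C,K)$. We fix $L=K+D$ with $\deg D\ge2$ and an integer $1\le j\le g$, and we put $p=h^0(L)-1-j$.

\subsection{Symmetric products}

A divisor $B$ on $C$ gives a tautological bundle on the symmetric product $C_j$, with fibre $H^0(B|_Z)$ at $Z$. Let $\cN_B$ be its determinant, and let $\cS_B$ be the descent of $B^{\boxtimes j}$ to $C_j$. We use the following standard facts, which are collected in \cite[\S2]{NP}.

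One has $\cN_B=\cN_0\otimes\cS_B$. The tautological bundle of $K$ is $\Omega=\Omega_{C_j}$, so $\cN_K$ is the canonical bundle of $C_j$. The evaluation map $V\otimes\cO\to\Omega$ is the codifferential of the Abel--Jacobi map $C_j\to\Pic^j(C)$. Furthermore
\begin{equation}\label{NS}
H^i(\cN_B)=\we{j-i}H^0(B)\otimes\Sym^iH^1(B),\quad H^i(\cS_B)=\Sym^{j-i}H^0(B)\otimes\we{i}H^1(B).
\end{equation}
Finally, Green's duality theorem and \cite[Lem.\,1.1]{EL} give
\begin{equation}\label{voisin}
K_{p,1}(C,L)^\vee\cong K_{j-1,1}(C;K,L)\cong\coker\big(V\otimes H^0(\cN_L)\to H^0(\Omega\otimes\cN_L)\big).
\end{equation}

For $n\ge0$ consider the following complex on $C_j$, placed in degrees $0,\dots,n$:
\[ \cM_n=\big[\we{n}V\otimes\cO\to\we{n-1}V\otimes\Omega\to\dots\to\Sym^n\Omega\big]. \]
It is the $n$th exterior power of $\cM_1$. If $V\otimes\cO\to\Omega$ is surjective, then the next lemma is essentially \cite[\S3]{NP}. We follow their proof.

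\begin{lemma}\label{vanishing}
For every divisor $G$ one has $\HH^i(C_j,\cM_n\otimes\cN_G)=0$ whenever $i<j-\max\{0,h^0(G)-n\}$.
\end{lemma}

\begin{proof}
Write $h=h^0(G)$. Let $I\subseteq C_j\times C_n$ be the divisor of pairs having a point in common, and put $\mathcal A=(\cN_G\boxtimes\cN_K)(-I)$.

The Serre dual of $\mathcal A$ is $(\cS_{K-G}\boxtimes\cO)(I)$. It restricts to $\cS_{K-G+\xi}$ on the fibre over $\xi\in C_n$. By \eqref{NS}, its $\ell$th direct image on $C_n$ is supported on $\{\xi\mid h^0(G-\xi)\ge\ell\}$. For $\ell\ge1$ this locus has dimension at most $h-\ell$, because a general member of a $\delta$-dimensional family of divisors contains $\delta$ general points. So the Serre dual has no cohomology in degrees above $\max\{n,h\}$. This means that
\begin{equation}\label{Avan}
H^i(\mathcal A)=0\quad\text{for } i<j-\max\{0,h-n\}.
\end{equation}

Now push $\mathcal A$ forward to $C_j$. Let $\mathcal R$ be the derived direct image of $K(-\mathcal Z)$, where $\mathcal Z\subseteq C_j\times C$ is the universal divisor. On $C_n$, the bundle $\cN_K$ is the sign-isotypic part of the direct image of $K^{\boxtimes n}$. Hence the K\"unneth formula identifies the derived direct image of $\mathcal A$ with $\cN_G\otimes\we{n}\mathcal R$.

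Since $h^1(K)=1$, there is an exact triangle $\cM_1\to\mathcal R\to\cO[-1]$. So $\we{n}\mathcal R$ has a filtration that starts with $\cM_n$ and has further quotients $\cM_{n-a}[-a]$ for $1\le a\le n$. Let $i$ be as in the statement. By induction on $n$ we have $\HH^{i-1-a}(\cM_{n-a}\otimes\cN_G)=0$ for these $a$. Therefore $\HH^i(\cM_n\otimes\cN_G)$ injects into $H^i(\mathcal A)$, which is zero by \eqref{Avan}.
\end{proof}

Let $P\to C_j$ be the bundle of tangent lines, with tautological quotient $\Omega\to\cO_P(1)$. Let $\cK$ be the Koszul complex of $V\otimes\cO_P(-1)\to\cO_P$, which has $\we{a}V\otimes\cO_P(-a)$ in degree $-a$.

\begin{proposition}\label{formula}
If $j=g$ or $h^0(K-D)\le g-j-1$, then
\[ K_{p,1}(C,L)^\vee\cong\HH^0(P,\cK(1)\otimes\cN_L). \]
\end{proposition}

\begin{proof}
The terms with $a\le1$ form a subcomplex of $\cK(1)\otimes\cN_L$. Since $H^1(\cN_L)=0$, its $\HH^0$ is the cokernel in \eqref{voisin}. So it suffices to show that $\HH^{-1}$ and $\HH^0$ of the quotient complex vanish.

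We have $\dim P=2j-1$ and $\omega_P=\cO_P(-j)\otimes\cN_K^{2}$. So the Serre dual of the quotient complex has
\[ \we{g-a}V\otimes\cO_P(a-1-j)\otimes\cN_{K-D} \]
in degree $a$, for $2\le a\le g$. The terms with $a\le j$ have zero derived direct image on $C_j$, which finishes the case $j=g$. The other terms push forward to $\cM_{g-j-1}\otimes\cN_{K-D}[-j-1]$. Hence $\HH^i$ of the quotient complex is dual to $\HH^{j-2-i}(\cM_{g-j-1}\otimes\cN_{K-D})$. This vanishes for $i\ge-1$ by Lemma~\ref{vanishing}.
\end{proof}

The hypothesis will be verified as follows. Suppose that $g\ge4$, let $c$ be the Clifford index of $C$, and assume $\deg D\ge c$. Riemann--Roch and the definition of $c$ give $h^0(K-D)\le\max\{1,\,g-(\deg D+c)/2\}$. Therefore
\begin{equation}\label{cliff}
g\ge j+2\ \text{ and }\ \deg D+c\ge2j+1\quad\Longrightarrow\quad h^0(K-D)\le g-j-1.
\end{equation}

\subsection{The Koszul complex near a pencil}

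Let $Y\subseteq P$ be the zero scheme of $V\otimes\cO_P(-1)\to\cO_P$, and let $\cH_a$ be the homology sheaves of $\cK$. These are $\cO_Y$-modules, and $\cH_0=\cO_Y$. Put $\cT=\cN_L\otimes\cO_P(1)|_Y$.

\begin{lemma}\label{local}
Assume that $C$ has gonality at least $j$, and let $W=W^1_j(C)$. Then $Y$ is a $\PP^1$-bundle $\pi:Y\to W$ with fibre $|A|$ over $A$, and $\cO_P(1)|_Y=\Omega_{Y/W}$. Locally on $W$, each $\cH_a$ is pulled back from $W$. The line bundle $\cT$ has degree $p-1$ on the fibres of $\pi$.
\end{lemma}

\begin{proof}
The points of $Y$ are the tangent lines contracted by the Abel--Jacobi map, so they lie over $W$. Let $A\in W$; the gonality assumption gives $h^0(A)=2$. On a neighbourhood $U$ of $A$ in $\Pic^j(C)$, the cohomology of a Poincar\'e bundle is computed by a matrix $\alpha:\cO_U^2\to\cO_U^e$, where $e=g-j+1$. The entries of $\alpha$ define the scheme $W$. Over $U$, the variety $C_j$ is the zero scheme of the corresponding section $\sigma$ of $\cO(1)^e$ on $\PP^1\times U$; see \cite[Ch.\,IV]{ACGH}.

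Let $P'$ be the bundle of tangent lines of $\PP^1\times U$. It has two smooth subvarieties, each cut out by a regular section.
\begin{itemize}
\item The variety $P$ is cut out by the $1$-jet of $\sigma$ along the tangent line. This is a section of a bundle of rank $2e$.
\item The variety $P''\cong\PP^1\times U$ of lines tangent to the factor $\PP^1$ is cut out by $V\otimes\cO(-1)\to\cO$.
\end{itemize}
Resolving $\cO_{P''}$ shows that $\cH_a=\mathcal{T}or_a^{P'}(\cO_P,\cO_{P''})$. Resolving $\cO_P$ instead shows that $\cH_a$ is the Koszul homology of the $1$-jet of $\sigma$, restricted to $P''$.

The bundle of $1$-jets of $\cO_{\PP^1}(1)$ is trivialized by the global sections. In this trivialization the restricted jet is the list of the $2e$ entries of $\alpha$. So $\cH_a$ is the pull-back of the Koszul homology of these entries on $U$. In particular $Y=\PP^1\times W$ over $U$, and $\cO_P(1)|_Y=\Omega_{Y/W}$.

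Finally, on $|A|$ the tautological bundle of $L$ is the cone of $R\Gamma(L-A)\otimes\cO(-1)\to R\Gamma(L)\otimes\cO$. Its degree is therefore $\chi(L-A)=p+1$.
\end{proof}

Since $p\ge0$, it follows that $R^1\pi_*(\cH_a\otimes\cT)=0$ for all $a$. So if $W$ is finite and Proposition~\ref{formula} applies, then the hypercohomology spectral sequence gives
\begin{equation}\label{finite}
\dim K_{p,1}(C,L)=h^0(Y,\cT)=p\cdot\operatorname{length}W.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{curves}]
Coppens and Martens \cite{CM} proved that the Clifford index is at least the gonality minus $3$, with equality only if there are infinitely many gonality pencils. So here $c\ge j-2$. As $\deg D\ge j+3$, we can apply \eqref{cliff} and then \eqref{finite}.
\end{proof}

\subsection{Plane curves}

\begin{proposition}\label{planecurves}
Let $C$ be a smooth plane curve of degree $d\ge4$. Let $\deg D=m\ge d+3$ and $p=h^0(L)-d$. Then $K_{p+1,1}(C,L)=0$ and
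\[ \dim K_{p,1}(C,L)=p\left(\frac{d(p-d)}2+3d-m\right). \]
\end{proposition}

\begin{proof}
Let $H$ be a line section. Classically, $C$ has gonality $d-1$, its gonality pencils are the $|H-x|$ with $x\in C$, and $c=d-4$ if $d\ge5$. Proposition~\ref{formula} applies to both $j=d-1$ and $j=d-2$. For $d\ge5$ this follows from \eqref{cliff}, and for $d=4$ it follows from $g=3$ and $h^0(K-D)=0$. The value $j=d-2$ gives the vanishing statement.

Now let $j=d-1$. The tangent space of $W$ at $H-x$ has dimension $h^0(2H-2x)-3=1$, so $W\cong C$ as a scheme. Thus $Y$ is the smooth surface of pairs $(x,\lambda)$, where $\lambda$ is a line through $x\in C$. The pair corresponds to the divisor $Z=\lambda\cap C-x$.

Let $\cO(t)$ denote the pull-back to $Y$ of $\cO(t)$ on the dual plane, and let $Q=T_{\PP^2}(-1)|_C$. Then
\[ \pi_*\cO(t)=\Sym^tQ,\qquad\Omega_{Y/C}=\pi^*H\otimes\cO(-2). \]
On $C\times Y$ we have $L(-\mathcal Z)=(L-H)\boxtimes\cO(-1)$ twisted by the graph of $\pi$. Taking the determinant of cohomology and using $\chi(L-H)=p$, we get
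\[ \cN_L|_Y=\pi^*(H-D)\otimes\cO(p+1). \]

Because $Y$ is smooth, $\cH_1(1)$ is the subbundle of $V\otimes\cO_Y$ consisting of the sections of $\cO_P(1)$ that vanish to second order at the given point. Its rank is $g-(2j-3)=\binom{d-3}2$. Suppose that $Z$ is reduced and that $\eta\in H^0(K-2Z)$. Then the induced $1$-form $\sum_i\eta(z_i)$ on $C_j$ vanishes to second order at $Z$. So the fibre of $\cH_1(1)$ contains $\lambda^2\cdot H^0((d-5)H)$, which also has dimension $\binom{d-3}2$. The two subbundles agree generically, hence everywhere. So $\cH_1(1)$ is a direct sum of copies of $\cO(-2)$. Consequently
\[ \pi_*\cT=\Sym^{p-1}Q\otimes(2H-D), \]
and $\pi_*(\cH_1\otimes\cT)$ is a direct sum of copies of $\Sym^{p-1}Q\otimes(H-D)$.

A quotient line bundle of $Q$ is globally generated, and it is non-trivial because $H^0(Q^\vee)=0$. So its degree is at least $d-1$. Hence $Q$ is semistable of slope $d/2$, and its symmetric powers are semistable too. Both direct images therefore have no $H^1$ provided that
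\[ d(p-1)/2+d-m>d(d-3). \]
As $p=g+m-d-1$, this reads $(d-2)m+d(g+6-3d)>0$. The second summand is $-12,-15,-12$ for $d=4,5,6$, and is non-negative for $d\ge7$. So the inequality holds for $m\ge d+3$.

The spectral sequence now gives $\dim K_{p,1}(C,L)=\chi(\pi_*\cT)$. By Riemann--Roch this is $p\,(d(p-1)/2+2d-m+1-g)$, which is the stated number.
\end{proof}

\section{Polygons with many boundary points}\label{sec:long}

Let $f\in V_\Delta$ be general and let $C\subseteq X_\Delta$ be the corresponding smooth hyperplane section. Then $H^0(C,K)=V_{\Delta^{(1)}}$, and $L=\cO_C(1)$ has the form $K+D$ with $\deg D=m_\Delta$. Since $X_\Delta$ is arithmetically Cohen--Macaulay,
\begin{equation}\label{section}
h^0(C,L)=N_\Delta-1\qquad\text{and}\qquad b_\ell=\dim K_{\ell,1}(C,L).
\end{equation}

A primitive linear form $\nu$ determines, up to inversion, the monomial whose exponent generates $\ker\nu$. The degree of this monomial on $C$ is the width of $\Delta$ along $\nu$. We use the following results of Castryck and Cools \cite[\S6]{CC}, which build on work of Kawaguchi.
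\begin{itemize}
\item The gonality of $C$ is $\lw(\Delta^{(1)})+2$, unless $\Delta^{(1)}\cong\Upsilon$.
\item If $\lw(\Delta)\ge3$ and $\Delta$ is not special, then every gonality pencil is given by a monomial.
\end{itemize}
Recall also that $\lw(\Delta^{(1)})=\lw(\Delta)-2$ unless $\Delta$ is a multiple of $\Sigma$; see \cite[\S1]{CCDL}.

\begin{lemma}\label{pencils}
Let $w=\lw(\Delta)\ge3$.
\begin{itemize}
\item[(a)] If rows $1$ and $w-1$ have length greater than $2$ for every lattice width direction, then $\Delta$ is wide. Wide polygons are not special.
\item[(b)] If $\Delta$ is not special, then $C$ has gonality $w$ and $W^1_w(C)$ consists of $n(\Delta)$ points. It is reduced if and only if $\Delta$ is wide.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The length of a row is a concave function of its height, which gives the first claim. If $\Delta$ is wide, then $\Delta^{(1)}$ has two parallel edges and at least $2(w-1)$ lattice points. The former property excludes points and triangles. The latter excludes the two remaining special cases, which have $w=4$ and five interior points.

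(b) Distinct directions give distinct pencils. Otherwise $f$ would divide a polynomial of bidegree $(1,1)$ in two monomials. Such polynomials depend on too few parameters, because $N_\Delta\ge5$. With the quoted results this proves the first sentence.

Now let $A$ be the pencil given by $x$, and let $n_i$ be the number of interior lattice points in row $i$. We can identify $H^0(K-2A)$ with the space of $s\in V_{\Delta^{(1)}}$ for which $xs$ and $x^2s$ lie in $V_{\Delta^{(1)}}$ modulo $f$. A non-zero multiple of $f$ cannot be supported on the rows $1,\dots,w-1$, so the words `modulo $f$' can be dropped. Thus $h^0(K-2A)=\sum_i\max\{0,n_i-2\}$. By the base-point-free pencil trick, the tangent space of $W^1_w(C)$ at $A$ has dimension
\[ 2w-g-2+h^0(K-2A)=\sum_{i=1}^{w-1}\max\{0,2-n_i\}. \]
This vanishes if and only if all $n_i\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} under assumption (i)]
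The statement on $\mu(\Delta)$ is Lemma~\ref{pencils}(b), and it does not use (i). Since $W^1_w(C)$ is finite, the Brill--Noether existence theorem gives $g\ge2w-2$. So $g\ge w+2$ unless $(w,g)=(3,4)$. In view of \eqref{section}, Theorem~\ref{curves} with $j=w$ gives $b_p=\mu(\Delta)p$, and with $j=w-1$ it gives $b_{p+1}=0$. In the remaining case $\deg D\ge7>2g-2$, so $h^0(K-D)=0$ and \eqref{finite} applies directly. Finally, the linear strand stops at its first zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
Up to equivalence, $\Delta$ is contained in $d\Sigma$, which is the maximal polygon with the given interior \cite[\S2]{CC}. So $C$ is birational to a plane curve of degree at most $d$. Since its genus is $\binom{d-1}2$, this plane curve is smooth of degree $d$. Now combine \eqref{section} with Proposition~\ref{planecurves}.
\end{proof}

\section{Splitting off a line segment}\label{sec:blunt}

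In this section $\Delta$ is blunt, $w=\lw(\Delta)\ge6$ and $p=N_\Delta-w-2$. We assume that $\Delta\subseteq\RR\times[0,w]$ and put $u=(1,0)$. Because $\Delta$ has two horizontal edges, we can write
\[ \Delta=\Delta'+[0,u],\qquad\text{where }\Delta'=\Delta\cap(\Delta-u) \]
is again a lattice polygon. Its non-horizontal edges are translates of those of $\Delta$. The space $U=V_{\Delta'}$ has dimension $N_\Delta-(w+1)=p+1$. For non-zero $f\in U$ we put
\[ \overline V_f=V_\Delta/\langle f,xf\rangle. \]
Let $\nu_0=(0,1),\nu_1,\dots,\nu_r$ be the lattice width directions of $\Delta$, so that $n(\Delta)=r+1$.

\subsection{The smaller polygon}

\begin{lemma}\label{smaller}
One has $r\le2$, and if $r=2$ then $\nu_1,\nu_2$ form a lattice basis. If $r=0$ then $\lw(\Delta')=w$ and $\Delta'\not\cong w\Sigma$. If $r>0$ then $\lw(\Delta')=w-1$, the lattice width directions of $\Delta'$ are $\nu_1,\dots,\nu_r$, and $\Delta'$ is wide.
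\end{lemma}

\begin{proof}
Write $\|\nu\|$ for the width of $\Delta'$ along a primitive form $\nu=(a,b)$, where $a\ge0$. The width of $\Delta$ along $\nu$ is then $\|\nu\|+a$. We have $\|\nu_0\|=w$. If $a=1$ then $\|\nu\|\ge w-1$, with equality exactly for the lattice width directions of $\Delta$.

We claim that $\|\nu\|\ge w$ if $a\ge2$. Write $\nu=a\nu'+e\nu_0$, where $\nu'=(1,b')$ and $e$ is an integer with $|e|\le a/2$. Then $\|\nu\|\ge a\|\nu'\|-|e|w$. This is at least $w$, unless $a=2$ and $\|\nu'\|=w-1$.

In that case $|e|=1$, and $\Delta$ has two edges parallel to $u'=(-b',1)$ by bluntness. So $\Delta'=\Delta''+[0,u']$, where $\Delta''$ has width $w-1$ along both $\nu'$ and $\nu_0$. Its width along $\nu$ is then at least $w-1$. Hence $\|\nu\|\ge w-1+|\nu(u')|=w$, proving the claim.

This determines $\lw(\Delta')$ and, for $r>0$, its lattice width directions. It also shows that $\nu_i=(1,b_i)$ for $i\geq1$. From $|b_1-b_2|\,w\le\|\nu_1\|+\|\nu_2\|=2w-2$, applied to any two of these directions, we get the first assertion. Rows $1$ and $w-1$ of $\Delta'$ have length at least $2$, so $\Delta'\not\cong w\Sigma$.

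To prove wideness, take $(\nu_i,\nu_0)$ as coordinates, so that $\Delta\subseteq[0,w]^2$. Column $1$ of $\Delta'$ is the intersection of columns $1$ and $2$ of $\Delta$, viewed as intervals. Column $1$ of $\Delta$ has length at least $3$.

The top of column $2$ is at least as high as the top of column $1$, unless the top edge of $\Delta$ is $[0,1]\times\{w\}$. In that case row $w-1$ reaches $x\ge3$, so the top of column $2$ has height at least $w-1/2$. The same applies at the bottom. So column $1$ of $\Delta'$ has length at least $5/2$ if at most one of these two cases occurs, and at least $w-1$ if both do. By symmetry the same holds for column $w-2$. Now use Lemma~\ref{pencils}(a).
\end{proof}

In all cases $\lw(\Delta'^{(1)})\ge w-3\ge3$.

\begin{lemma}\label{generalcurve}
For general $f\in U$, let $C_f$ be the smooth model of the curve $f=0$, and let $L$ be the pull-back of $\cO_{X_\Delta}(1)$. Then $H^0(C_f,L)=\overline V_f$. Moreover $\dim K_{p,1}(C_f,L)=rp$ and $K_{p+1,1}(C_f,L)=0$.
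\end{lemma}

\begin{proof}
On a toric resolution $X$ of $X_\Delta$ the function $x$ defines a morphism to $\PP^1$. Let $F$ be a fibre. Then $C_f\in|L-F|$, while $H^0(F)=\langle1,x\rangle$ and $H^1(F)=0$. This gives the first claim, and hence $p=h^0(C_f,L)-1-(w-1)$.

On $C_f$, the divisor $L-K=(F-K_X)|_{C_f}$ has degree $w+m_{\Delta'}\ge w+3$. If $r=0$, then $C_f$ has gonality $w$. If $r>0$, then it has gonality $w-1$ and $W^1_{w-1}(C_f)$ consists of $r$ reduced points, by Lemmas~\ref{smaller} and~\ref{pencils}. In both cases the genus is at least $2w-4\ge w+1$. Apply Theorem~\ref{curves} with $j=w-1$ and with $j=w-2$.
\end{proof}

We also need some control over special members of $U$. Call $f\in U$ \emph{good} if
\begin{itemize}
\item its Newton polygon contains all but at most one of the lattice points of $\Delta'$,
\item it is irreducible as a Laurent polynomial, and
\item its only multiples in $V_\Delta$ are the elements of $\langle f,xf\rangle$.
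\end{itemize}
The Newton polygon of a good $f$ contains $\Delta'^{(1)}$, so it has lattice width at least $3$.

\begin{lemma}\label{good}
Outside a closed subset of codimension at least $2$, all points of $\PP(U)$ are good.
\end{lemma}

\begin{proof}
The first condition fails in codimension $2$ only, so assume that it holds. Let $\Gamma$ be the Newton polygon of $f$.

For the third condition, it suffices to show that $\Gamma+(a,b)\subseteq\Delta$ forces $(a,b)\in\{0,u\}$ for integers $a,b$. The two edges adjacent to the top edge of $\Delta$ have directions $(\alpha,-1)$ on the left and $(\beta,-1)$ on the right. Since $\Gamma$ meets the corresponding edges of $\Delta'$, we get
\[ -\alpha b\le a\le1-\beta b. \]
If the top edge has length $1$, then $\beta-\alpha\ge2$ by bluntness, so $b\le0$. If it is longer, then $\Gamma$ reaches height $w$, and again $b\le0$. Symmetrically $b\ge0$. So $b=0$ and $a\in\{0,1\}$.

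For the second condition, suppose that $\Gamma=\Gamma_1+\Gamma_2$, where neither summand is a point. The corresponding products form a family of dimension at most $N_{\Gamma_1}+N_{\Gamma_2}-2$ in $\PP(U)$. By Pick's theorem
\[ N_\Gamma=N_{\Gamma_1}+N_{\Gamma_2}-1+\MV(\Gamma_1,\Gamma_2), \]
so this family has codimension at least the mixed volume $\MV(\Gamma_1,\Gamma_2)$.

Suppose that the mixed volume is at most $1$, and choose a primitive segment in $\Gamma_2$. Then $\Gamma_1$ lies on at most two consecutive lattice lines parallel to that segment. If one of these contains two lattice points of $\Gamma_1$, then $\Gamma_2$ also has width at most $1$ in this direction. Otherwise $\Gamma_1$ is itself a primitive segment, and $\Gamma$ has width at most $1$ across it. Either way $\lw(\Gamma)\le2$, a contradiction.
\end{proof}

\subsection{Syzygies of the scrolls}

Let $I_2\subseteq\Sym^2V_\Delta$ be the space of quadrics containing $X_\Delta$. We view $K_{p,1}(X_\Delta)$ as the intersection of $\we{p-1}V_\Delta\otimes I_2$ with the Schur module
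\[ \mathbb S(V_\Delta)=\ker\big(\we{p-1}V_\Delta\otimes\Sym^2V_\Delta\to\we{p-2}V_\Delta\otimes\Sym^3V_\Delta\big), \]
which has shape $(2,1^{p-1})$. The quotient map $V_\Delta\to\overline V_f$ induces a map $\rho_f:\mathbb S(V_\Delta)\to\mathbb S(\overline V_f)$. For general $f$ it sends $K_{p,1}(X_\Delta)$ into $K_{p,1}(C_f,L)$.

Let $x_i$ be the monomial attached to $\nu_i$, with $x_0=x$. Let $U_i=V_\Delta\cap x_i^{-1}V_\Delta$, and choose a basis $h_0,\dots,h_p$ of it. The quadrics
\[ q_{ab}=h_a\cdot(x_ih_b)-h_b\cdot(x_ih_a)\ \in I_2 \]
define a rational normal scroll containing $X_\Delta$; see \cite[\S4.1]{CCDL}. Its Eagon--Northcott resolution has length $p$. The last syzygy space $S_i\subseteq K_{p,1}(X_\Delta)$ has dimension $p$, and is spanned by the coefficients of the following polynomial in $s$:
\begin{equation}\label{EN}
\sum_{a<b}(-1)^{a+b}\Big(\bigwedge_{c\ne a,b}(x_i-s)h_c\Big)\otimes q_{ab}.
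\end{equation}
A change of basis only rescales this expression.

\begin{lemma}\label{kernel}
An element of $\mathbb S(V_\Delta)$ is killed by all $\rho_f$ if and only if it lies in $S_0$.
\end{lemma}

\begin{proof}
Taking $h_0=f$ in \eqref{EN} shows that $\rho_f(S_0)=0$. It remains to see that the common kernel has dimension $p$.

On $\PP(U)=\PP^p$ the spaces $\overline V_f$ are the fibres of a vector bundle $\mathcal V$, defined by
\[ 0\to\cO(-1)^2\to V_\Delta\otimes\cO\to\mathcal V\to0. \]
The associated Schur complex \cite[\S2.4]{Weyman} is a resolution
\[ 0\to T_{p+1}\to\dots\to T_1\to\mathbb S(V_\Delta)\otimes\cO\to\mathbb S(\mathcal V)\to0, \]
in which $T_a$ is a direct sum of copies of $\cO(-a)$. The last term is $\cO(-p-1)$ tensored with the Schur module of $k^2$ of the transposed shape $(p,1)$, which has dimension $p$. The terms $T_1,\dots,T_p$ have no cohomology. So the kernel of $\mathbb S(V_\Delta)\to H^0(\mathbb S(\mathcal V))$ is isomorphic to $H^p(T_{p+1})$, which has dimension $p$.
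\end{proof}

\begin{lemma}\label{injective}
If $f$ is good, then the map $S_1\oplus\dots\oplus S_r\to\mathbb S(\overline V_f)$ induced by $\rho_f$ is injective.
\end{lemma}

\begin{proof}
Let $C^\circ\subseteq(k^*)^2$ be the integral curve $f=0$. Then $\overline V_f$ embeds in the function field of $C^\circ$, and each $x_i$ has degree at least $3$ on $C^\circ$. For $i\ge1$ the map $U_i\to\overline V_f$ is injective. Indeed, a non-zero $h$ in its kernel would satisfy $h,x_ih\in\langle f,xf\rangle$, which would make $x_i$ a function of $x$.

Let $P,Q\in C^\circ$ be distinct. Evaluating polarized quadrics at $(P,Q)$ gives a map $\varepsilon:\mathbb S(\overline V_f)\to\we{p-1}\overline V_f$. The space $U_i$ belongs to a two-dimensional lattice polygon, so it separates $P$ and $Q$. Choose its basis so that $h_2,\dots,h_p$ vanish at both points. Then $\varepsilon\rho_f$ maps \eqref{EN} to a non-zero constant times
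\begin{equation}\label{wedge}
\big(x_i(Q)-x_i(P)\big)\cdot(x_i-s)h_2\wedge\dots\wedge(x_i-s)h_p.
\end{equation}

We claim that the $p$ coefficients of this wedge product are linearly independent. Pick a place of $C^\circ$ where $x_i$ has order $e>0$, and arrange that $h_2,\dots,h_p$ have orders $o_2<\dots<o_p$ there. Filter $\we{p-1}\overline V_f$ by total order. The coefficient of $s^{p-1-c}$ is, up to sign, the sum of all wedges in which $c$ of the factors are multiplied by $x_i$. Multiplying the last $c$ factors produces $p-1$ distinct orders, and no other choice produces the same set of orders. So this coefficient has total order exactly $o_2+\dots+o_p+ce$. These numbers are distinct, which proves the claim.

By \eqref{wedge}, the map $\varepsilon\rho_f$ is therefore injective on $S_i$ if $x_i(P)\ne x_i(Q)$, and zero on $S_i$ otherwise. This settles the case $r=1$. If $r=2$, take $P\neq Q$ in a general fibre of $x_1$. Then $x_2(P)\ne x_2(Q)$, because $x_1,x_2$ are coordinates on the torus. So an element of the kernel has zero component in $S_2$, and hence also in $S_1$.
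\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main} under assumption (ii)]
Put $S'=S_1\oplus\dots\oplus S_r$. For general $f$, Lemmas~\ref{generalcurve} and~\ref{injective} show that $\rho_f$ maps $S'$ isomorphically onto $K_{p,1}(C_f,L)$.

Let $\gamma\in K_{p,1}(X_\Delta)$, and view $f\mapsto\rho_f(\gamma)$ as a section of $\mathbb S(\mathcal V)$. By Lemmas~\ref{good} and~\ref{injective}, the sheaf $S'\otimes\cO$ is a subbundle of $\mathbb S(\mathcal V)$ on an open subset of $\PP(U)$ whose complement has codimension at least $2$. Our section lies in this subbundle at the general point, hence on the whole open subset. It thus defines a regular map from that subset to $S'$, and such a map is constant.

So there is a $\gamma'\in S'$ with $\rho_f(\gamma-\gamma')=0$ for all $f$. By Lemma~\ref{kernel} we have $\gamma-\gamma'\in S_0$. Since $\rho_f$ kills $S_0$ and is injective on $S'$, we conclude that
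\[ K_{p,1}(X_\Delta)=S_0\oplus S_1\oplus\dots\oplus S_r. \]
Hence $b_p=n(\Delta)p$. This equals $\mu(\Delta)p$ by Lemma~\ref{pencils}.

Finally let $\gamma\in K_{p+1,1}(X_\Delta)\subseteq\we{p}V_\Delta\otimes I_2$. For general $f$, its image in $K_{p+1,1}(C_f,L)$ is zero by Lemma~\ref{generalcurve}. So for every $\lambda\in\overline V_f^\vee\subseteq V_\Delta^\vee$, the contraction $\iota_\lambda\gamma\in K_{p,1}(X_\Delta)$ is killed by $\rho_f$, and therefore lies in $S_0$.

These $\lambda$ span $V_\Delta^\vee$, because the curves $C_f$ sweep out a dense subset of $X_\Delta$. It follows that $\gamma$ only involves quadrics of the scroll attached to $\nu_0$. The resolution of that scroll has length $p$, so $\gamma=0$.
\end{proof}

\section{Smooth polygons}\label{sec:smooth}

The surface $X_\Delta$ is smooth if and only if the primitive edge directions at each vertex of $\Delta$ form a lattice basis.

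\begin{lemma}\label{smoothblunt}
Suppose that $X_\Delta$ is smooth and $w=\lw(\Delta)\ge3$. Then either $\Delta$ is obtained from a multiple of $\Sigma$ by pruning off at most three of its vertices, or $\Delta$ is blunt and $m_\Delta\ge8$.
\end{lemma}

\begin{proof}
Fix a lattice width direction, and suppose first that an extremal row is a vertex. In the coordinates given by the two edges at that vertex,
\[ \Delta\subseteq\{x,y\ge0,\ ax+by\le w\} \]
for certain integers $a,b\ge1$. Both coordinate widths are at least $w$, which forces $\Delta=w\Sigma$. So we may assume that the extremal rows are edges, for every lattice width direction.

Normalize so that the bottom edge is $[0,e]\times\{0\}$, with adjacent edge directions $(0,1)$ and $(c,1)$. Row $1$ then has length $e+c$. Suppose that $e+c\le2$.

If $c\le0$, then the width along $x$ is $e$, so $e\ge w\ge3$. Row $w$ then has length at most $e+3(2-e)\le0$, which is impossible. Hence $e=c=1$, and $\Delta$ is contained in
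\[ T=\conv\{(0,-1),(0,w),(w+1,w)\}\cong(w+1)\Sigma. \]
If $(w+1,w)\notin\Delta$, then $x$ is a lattice width direction. Column $w$ is then an edge, so $(w,w-1)$ and $(w,w)$ lie in $\Delta$. Likewise, if $(0,w)\notin\Delta$, then $(0,w-1)$ and $(1,w)$ lie in $\Delta$. By convexity, $\Delta$ contains every lattice point of $T$ other than its vertices. So $\Delta$ is of the first kind.

The same reasoning applies to the top edge. Thus $\Delta$ is blunt if it is not of the first kind. In that case the endpoints of rows $0$, $1$, $w-1$ and $w$ are eight distinct lattice points on the boundary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{smooth}]
Suppose that $\Delta$ is blunt with $m_\Delta\ge8$. Then it is wide and non-special. It satisfies assumption (i) of Theorem~\ref{main} if $w\le5$, and assumption (ii) if $w\ge6$. So $b_p=n(\Delta)p$ is the last non-zero entry.

Next suppose that $\Delta$ is obtained from $d\Sigma$ by pruning off $s$ vertices, with $d\ge4$. Then $\Delta^{(1)}\cong(d-3)\Sigma$, $N_\Delta=\binom{d+2}2-s$ and $m_\Delta=3d-s\ge d+3$. So Theorem~\ref{planar} gives the stated formula.

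By Lemma~\ref{smoothblunt}, the only case left is $3\Sigma$. Here $b_6=27$ is the last non-zero entry, and for $2\Sigma$ it is $b_3=3$; see \cite[App.\,A]{CCDL}. Finally, for $s=0$ the formula reads
\[ \frac{d(d+1)}2\cdot\frac d2\cdot\frac{d(d-1)}2=\frac{d^3(d^2-1)}8. \qedhere \]
\end{proof}

\end{document}
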